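\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cD}{{\mathcal{D}}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[A short proof of the second main theorem]{A short proof of the second main theorem for arbitrary families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~D.~Quang's truncated second main theorem for meromorphic mappings into a projective variety and a family of hypersurfaces with a given distributive constant. The proof uses no Chow weights, Hilbert weights or filtrations. The bases that it needs are written down from one fibre of a finite projection, and a single pointwise inequality gives both the defect bound and the truncation. The resulting truncation level does not depend on the number of hypersurfaces, and in dimension $n$ it has order $\epsilon^{1-n}$ instead of $\epsilon^{-n}$. The same bases give the corresponding form of Schmidt's subspace theorem.
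\end{abstract}

\maketitle

\section{Introduction and Results}

Throughout, $V\subset\P^N(\C)$ is an irreducible projective variety of dimension $n\ge1$, and $Q_1,\ldots,Q_q$ are forms (homogeneous polynomials) of positive degrees $d_1,\ldots,d_q$, none of which vanishes identically on $V$. We write $Q_i^*$ for the zero set of $Q_i$, and $d$ for the least common multiple of the $d_i$. Following Quang \cite{Q22}, the \emph{distributive constant} of the family in $V$ is
$$\Delta=\max_{\varnothing\ne\Gamma\subset\{1,\ldots,q\}}\frac{\sharp\Gamma}{n-\dim\bigl(V\cap\bigcap_{i\in\Gamma}Q_i^*\bigr)},\qquad \dim\varnothing=-\infty .$$
One always has $\Delta\ge1$. If $q>n$ and no $n+1$ of the forms have a common zero on $V$, the family is in \emph{general position}, and then $\Delta=1$. A meromorphic mapping $f:\C^m\to V$ is \emph{algebraically nondegenerate} if its image is Zariski dense. The sign $\|$ before an estimate means that it holds for all $r>1$ outside a set of finite Lebesgue measure. The remaining notation is recalled in Section 2.

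Cartan \cite{Ca} proved the second main theorem for hyperplanes in 1933. Building on work of Corvaja--Zannier \cite{CZ} and Evertse--Ferretti \cite{EF1,EF2}, Ru extended it to hypersurfaces, first in projective space \cite{Ru04} and then in a variety.

\medskip\noindent
\textbf{Theorem A} (Ru \cite{Ru09}). {\it Suppose that $V$ is smooth and that the family is in general position. Every algebraically nondegenerate holomorphic curve $f:\C\to V$ satisfies, for each $\epsilon>0$,
$$\bigl\|\ (q-n-1-\epsilon)T_f(r)\le\sum_{i=1}^q\frac1{d_i}N(r,f^*Q_i).$$}

Quang treated families in subgeneral position in \cite{Q19}. He then removed all assumptions on the position, while keeping an explicit truncation level.

\medskip\noindent
\textbf{Theorem B} (Quang \cite[Theorem 1.1]{Q22}). {\it Suppose that $V$ is smooth. Every algebraically nondegenerate meromorphic mapping $f:\C^m\to V$ satisfies, for each $\epsilon>0$,
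$$\bigl\|\ (q-\Delta(n+1)-\epsilon)T_f(r)\le\sum_{i=1}^q\frac1{d_i}N^{[M_0]}(r,f^*Q_i)+o(T_f(r)),$$
with $M_0=\bigl\lfloor d^{n^2+n}\deg(V)^{n+1}e^n\Delta^n(2n+4)^n(n+1)^n(q!)^n\epsilon^{-n}\bigr\rfloor$.}

\medskip
The proof in \cite{Q22} maps $V$ onto an auxiliary variety and applies two results of Evertse and Ferretti to it: a lower bound for the Chow weight, and a comparison of the Chow weight with the Hilbert weight. Both are used twice, first for the proximity functions and then for the multiplicities. Dethloff--Quang \cite{DQ}, Quang--An--Hai \cite{QAH} and Quang--Chi \cite{QC} streamline the argument and obtain levels of order $\epsilon^{-n}$ that do not depend on $q$. They use a stronger bound for the Chow weight, and they keep the comparison theorem and the two passes.

Other routes are known if truncation is given up. Ru and Vojta \cite{RV} prove Theorem~A by filtrations, without Chow weights. Heier and Levin \cite{HL} deduce a weighted, untruncated form of Theorem~B for curves from their theorem on closed subschemes in general position.

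The aim of this paper is to prove Theorem~B directly, truncation included. From value distribution theory we need only Jensen's formula, the existence of a Wronskian and the lemma on the logarithmic derivative. The proof gives the following stronger statement, in which $V$ may be singular and the truncation is applied to the whole divisor at once.

\begin{theorem}\label{main}
Let $f:\C^m\to V$ be an algebraically nondegenerate meromorphic mapping and let $\epsilon>0$. Put
$$Q=\prod_{i=1}^qQ_i^{d/d_i},\qquad \delta=d^n\deg V,\qquad \tau=\Delta(n+1)+\epsilon,$$
and $M_1=\lceil e^{n-1}\delta^n\tau^n\epsilon^{1-n}\rceil$. Then
$$\bigl\|\ (q-\Delta(n+1)-\epsilon)T_f(r)\le\frac1dN^{[M_1]}(r,f^*Q)+o(T_f(r)).$$
\end{theorem}

Theorem \ref{main} contains Theorem~B. Indeed, both are trivial if $q\le\tau$. If $q>\tau$, then $\tau^n\epsilon\le q^{2n}\le(2\cdot q!)^n$, so
$$M_1\le 2e^{n-1}\delta^n\tau^n\epsilon^{1-n}\le e^n\delta^n2^n(q!)^n\epsilon^{-n},$$
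and hence $M_1\le M_0$. Since $\nu\mapsto\min\{\nu,M_1\}$ is subadditive, it follows that
$$\frac1dN^{[M_1]}(r,f^*Q)\le\sum_{i=1}^q\frac1{d_i}N^{[M_0]}(r,f^*Q_i).$$

The proof has three steps.
\begin{itemize}
\item Lemma \ref{replace} passes from the $Q_i$ to systems $P_0,\ldots,P_n$ with no common zero on $V$. This reduction by generic linear combinations is Quang's \cite{Q19,Q22}. We cut the ordered family at the multiples of $\Delta$, so that a Riemann sum takes the place of the inequalities \cite[Lemma 3.1]{Q22} and \cite[Lemma 3.1]{HL}.
\item Lemma \ref{basis} takes the place of the theory of Chow and Hilbert weights. Multiply the monomials in $P_0,\ldots,P_n$ by forms that separate one fibre of $(P_0:\cdots:P_n)$. The products are independent, and they are nearly a basis of the forms of their degree on $V$. The dimension counts here are classical in the study of Hilbert functions; compare Chardin \cite{Ch} and Khovanskii \cite{Kh}. The idea of seeking bases with a highly divisible product comes from \cite{CZ}, and is developed in general in \cite{RV}.
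\item Section 4 applies Cartan's logarithmic Wronskian to finitely many bases, as in \cite{Ru97,Vo}. This gives one pointwise inequality. Its integral is the untruncated theorem, and its order of growth along a divisor gives the truncation, so no second pass is needed. The count of pole orders is the one familiar from unit equations over function fields \cite{BM}.
\end{itemize}

The first two steps work for any absolute value. They therefore also give Quang's arithmetic theorem, for which the notation is fixed in Section 5.

\begin{theorem}[{\cite[Theorem 1.5]{Q22}}]\label{arith}
Suppose that $V$ is defined over a number field $k$ and that the $Q_i$ have coefficients in $\bar k$. Let $S$ be a finite set of places of $k$ and let $\epsilon>0$. Then
$$\sum_{v\in S}\sum_{i=1}^q\frac{\lambda_{Q_i,v}(x)}{d_i}\le(\Delta(n+1)+\epsilon)h(x)$$
for all $x\in V(k)$ outside a proper Zariski closed subset of $V$.
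\end{theorem}

We do not discuss the variants of Theorem~B for discs and K\"ahler manifolds that are also given in \cite{Q22}.

\section{Notation and Auxiliary results}

\noindent
{\bf 2.1. Counting and characteristic functions.}
For a vector $x$ put $\|x\|=\max_i|x_i|$. Let $\sigma_m$ be the invariant probability measure on the Euclidean sphere $S(r)\subset\C^m$ of radius $r$ about the origin. The counting function $N(r,\nu)$, $r>1$, of a divisor $\nu$ on $\C^m$ is the usual one; it is linear and monotone in $\nu$. We write $N^{[M]}(r,\nu)=N(r,\min\{\nu,M\})$, the minimum being taken on each irreducible component. If $\varphi\not\equiv0$ is entire, with zero divisor $\nu_\varphi$, Jensen's formula reads
$$N(r,\nu_\varphi)=\int_{S(r)}\log|\varphi|\,\sigma_m+O(1).$$

Let $\tilde f=(f_0,\ldots,f_N)$ be a reduced representation of $f$. Thus the $f_i$ are entire, and their common zero set has codimension at least two. We have $f^*Q=\nu_{Q(\tilde f)}$ and
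$$T_f(r)=\int_{S(r)}\log\|\tilde f\|\,\sigma_m+O(1),$$
which tends to infinity when $f$ is nonconstant. For a meromorphic function $g$, put $m(r,g)=\int_{S(r)}\log^+|g|\,\sigma_m$, and let $T_g$ be its characteristic as a mapping to $\P^1(\C)$. If $g=G(\tilde f)/G'(\tilde f)$ for two forms of equal degree, then $T_g(r)=O(T_f(r))$.

\medskip\noindent
{\bf 2.2. Wronskians and logarithmic derivatives.}
Let $\cD^\alpha$ denote the partial derivative with multi-index $\alpha$. We quote two classical results.

\begin{proposition}[{see \cite[\S4]{Fu}}]\label{wronskian}
Let $F_1,\ldots,F_H$ be linearly independent entire functions on $\C^m$. There are multi-indices $\alpha_1,\ldots,\alpha_H$ with $|\alpha_i|\le i-1$ such that $W=\det(\cD^{\alpha_i}F_j)\not\equiv0$ and $\det(\cD^{\alpha_i}(\varphi F_j))=\varphi^HW$ for every meromorphic function $\varphi$.
\end{proposition}

\begin{lemma}[Lemma on the logarithmic derivative, see \cite{Vi}]\label{lld}
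For a meromorphic function $g\not\equiv0$ on $\C^m$ and any multi-index $\alpha$,
$$\bigl\|\ m(r,\cD^\alpha g/g)=o(T_g(r))+O(1).$$
\end{lemma}

The term $O(\log r)$ in the usual statement is $o(T_g(r))$ unless $g$ is rational. For rational $g$ the left side is bounded, because the degree of the numerator of $\cD^\alpha g/g$ is at most that of the denominator.

\medskip\noindent
{\bf 2.3. Weil functions.}
For a form $G$ and $x\in V$ put
$$\lambda_G(x)=\log\frac{\|x\|^{\deg G}}{|G(x)|}\in(-\infty,+\infty].$$
The following hold on $V$, with constants independent of the point. Here the $G_i$ are finitely many forms of one degree.
\begin{itemize}
\item[(W1)] $\lambda_G$ is bounded below, and $\lambda_{GG'}=\lambda_G+\lambda_{G'}$.
\item[(W2)] If $G$ is a linear combination of the $G_i$, then $\min_i\lambda_{G_i}\le\lambda_G+O(1)$.
\item[(W3)] If the $G_i$ have no common zero on $V$, then $\min_i\lambda_{G_i}\le O(1)$.
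\end{itemize}
The first two follow from the definition and the triangle inequality. For the third, use the Nullstellensatz to write a power of each coordinate as $\sum_iA_iG_i$ on $V$, with forms $A_i$, and apply the triangle inequality again.

\section{Distributive constant and lemma on bases}

In this section all $Q_i$ have degree $d$, the symbols $Q,\delta,\tau,M_1$ are as in Theorem \ref{main}, and $q>\tau$. A \emph{system} is a tuple $P=(P_0,\ldots,P_n)$ of forms of degree $d$ with no common zero on $V$.

\begin{lemma}\label{replace}
There are finitely many systems $P$ such that, on $V$,
$$\lambda_Q\le\Delta\max_P\lambda_{P_0\cdots P_n}+O(1).$$
\end{lemma}

\begin{proof}
We attach a system to each ordering $G_0,\ldots,G_{q-1}$ of the forms $Q_i$. For $0\le j\le n$, the forms $G_0,\ldots,G_{\lfloor j\Delta\rfloor}$ are more than $j\Delta$ in number. By the definition of $\Delta$, their common zero set $Z_j\subset V$ has dimension less than $n-j$. In particular $Z_n=\varnothing$.

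Choose successively linear combinations $P_j$ of $G_0,\ldots,G_{\lfloor j\Delta\rfloor}$ with
$$\dim(V\cap P_0^*\cap\cdots\cap P_j^*)<n-j .$$
This is possible: the preceding intersection ($V$ itself if $j=0$) has dimension at most $n-j$, and none of its finitely many components of dimension $n-j$ lies in $Z_j$, so a general combination vanishes identically on none of them. The case $j=n$ shows that $P$ is a system.

Given $x\in V$, take an ordering for which the step function $\ell(t)=\lambda_{G_{\lfloor t\rfloor}}(x)$ is nonincreasing on $[0,q)$. Then $\ell(j\Delta)\le\lambda_{P_j}(x)+O(1)$ by (W2), and $\ell(n\Delta)\le O(1)$ by (W3). Together with (W1) this gives
\begin{align*}
\lambda_Q(x)=\int_0^q\ell(t)\,dt&\le\Delta\sum_{j=0}^{n-1}\ell(j\Delta)+(q-n\Delta)\,\ell(n\Delta)\\
&\le\Delta\lambda_{P_0\cdots P_n}(x)+O(1).\qedhere
\end{align*}
\end{proof}

Let $E_w$ be the space of forms of degree $dw$, modulo those that vanish on $V$.

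\begin{lemma}\label{basis}
Let $P$ be a system, let $u\ge1$ be an integer, and put $w=u+\delta-1$. Then:
\begin{itemize}
\item[(a)] $E_w$ has a basis consisting of forms whose product is divisible by $(P_0\cdots P_n)^\gamma$, where $\gamma=\delta\binom{u+n}{n+1}$;
\item[(b)] $\dim E_w\le\delta\binom{w+n}{n}$.
\end{itemize}
\end{lemma}

\begin{proof}
The morphism $(P_0:\cdots:P_n):V\to\P^n(\C)$ pulls $\mathcal O(1)$ back to $\mathcal O_V(d)$, so it is finite of degree $d^n\deg V=\delta$. Hence it is an unramified covering with $\delta$ sheets over a nonempty Zariski open subset $U$ of the chart $\C^n=\{(1:y)\}$. Locally on $U$, represent the points above $y$ by holomorphic vectors $\xi_1(y),\ldots,\xi_\delta(y)\in\C^{N+1}$, scaled so that
$$P(\xi_l(y))=(1,y).$$
These vectors are unique up to their order and multiplication by $d$-th roots of unity. Fix a point $y^0\in U$ and such vectors near it.

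(a) For $i\ne l$ choose a linear form $L_{il}$ that vanishes at $\xi_l(y^0)$ but not at $\xi_i(y^0)$, and put $g_i=\prod_{l\ne i}L_{il}^d$. The matrix $\bigl(g_i(\xi_l(y))\bigr)$ is diagonal and invertible at $y^0$, so it is invertible nearby. We claim that the forms
\begin{equation}\label{monomials}
g_iP_0^{a_0}\cdots P_n^{a_n}\qquad(1\le i\le\delta,\quad a_0+\cdots+a_n=u)
\end{equation}
are linearly independent in $E_w$. A relation among them reads $\sum_ig_iA_i(P)=0$ on $V$, where the $A_i$ are forms of degree $u$ in $n+1$ variables. Evaluation at $\xi_l(y)$ gives $\sum_ig_i(\xi_l(y))A_i(1,y)=0$ for every $l$. Thus $A_i(1,y)=0$ near $y^0$, and all $A_i$ are zero.

By symmetry, the exponents $a_j$ in \eqref{monomials} add up, for each $j$, to $\delta\binom{u+n}{n}\frac{u}{n+1}=\gamma$. Any basis that contains the forms \eqref{monomials} is therefore as required.

(b) Let $0\ne s\in E_w$. Since $d$ divides $\deg s$, the norm $R(y)=\prod_ls(\xi_l(y))$ is a well defined holomorphic function on $U$. No factor vanishes identically, because each sheet is open in the irreducible variety $V$. By (W3) we have $\|\xi_l(y)\|^d=O(1+\|y\|)$, so $|R(y)|=O((1+\|y\|)^{\delta w})$ on $U$. By Riemann's extension theorem and Liouville's theorem, $R$ is a nonzero polynomial of degree at most $\delta w$.

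Consequently one of the $\delta$ functions $s\circ\xi_l$ vanishes at $y^0$ to order at most $w$. The linear map that sends $s$ to the Taylor polynomials of order $w$ of these $\delta$ functions at $y^0$ is thus injective. Its target has dimension $\delta\binom{w+n}{n}$.
\end{proof}

It remains to combine the two lemmas and choose $w$.

\begin{proposition}\label{key}
There are an integer $w\ge1$, a real number $\kappa>0$ and finitely many bases $\cB$ of $E_w$ such that, on $V$,
\begin{equation}\label{local}
\kappa\lambda_Q\le\max_{\cB}\sum_{s\in\cB}\lambda_s+O(1),
\end{equation}
and such that $H=\dim E_w$ satisfies
\begin{equation}\label{numbers}
wH\le\kappa\tau,\qquad \binom H2\le\kappa M_1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $X=(n+1)\delta\tau/\epsilon$ and $w=\lfloor X\rfloor-n$. Since $\tau>\epsilon$, we have $w>(n+1)(\delta-1)\tau/\epsilon$, and in particular $u=w-\delta+1\ge1$. For each system of Lemma \ref{replace} take a basis as in Lemma \ref{basis}(a). By (W1), these bases satisfy \eqref{local} with $\kappa=\gamma/\Delta$.

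Lemma \ref{basis}(b) and Bernoulli's inequality give
$$\frac{(n+1)\gamma}{wH}\ge\prod_{j=0}^n\frac{u+j}{w+j}\ge\Bigl(1-\frac{\delta-1}{w}\Bigr)^{n+1}\ge1-\frac\epsilon\tau=\frac{(n+1)\Delta}{\tau},$$
that is, $wH\le\kappa\tau$. From this, Lemma \ref{basis}(b) and $w+n\le X$ we get
$$\frac1\kappa\binom H2\le\frac{\tau H}{2w}\le\frac{\tau\delta}{w+1}\binom{w+n}{n}\le\frac{\tau\delta X^{n-1}}{n!}=\frac{(n+1)^{n-1}}{n!}\,\delta^n\tau^n\epsilon^{1-n}.$$
This is at most $M_1$, since $(n+1)^{n-1}/n!=\prod_{j=2}^n(1+1/j)^{j-1}\le e^{n-1}$.
\end{proof}

\section{General second main theorem}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Passing from $Q_i$ to $Q_i^{d/d_i}$ changes none of $d$, $\Delta$ and $Q$, so we assume that all $Q_i$ have degree $d$. We may also assume $q>\tau$. Take $w,\kappa,H$ and the bases $\cB$ from Proposition \ref{key}.

Fix any basis $s_1,\ldots,s_H$ of $E_w$. The entire functions $s_j(\tilde f)$ are linearly independent, because the image of $f$ is Zariski dense. Let $W\not\equiv0$ be their Wronskian, as in Proposition \ref{wronskian}. A change of basis multiplies $W$ by a nonzero constant. Hence for each $\cB$ there is a constant $c_\cB\ne0$ such that
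$$\Lambda_\cB:=\frac{W}{\prod_{s\in\cB}s(\tilde f)}=c_\cB\det\left(\frac{\cD^{\alpha_i}(\varphi\,s(\tilde f))}{\varphi\,s(\tilde f)}\right)_{1\le i\le H,\ s\in\cB}$$
for every meromorphic $\varphi\not\equiv0$. The choice $\varphi=1/s_1(\tilde f)$ and Lemma \ref{lld} show that $\|\ m(r,\Lambda_\cB)=o(T_f(r))$. The choice $\varphi=1$ shows that the poles of $\Lambda_\cB$ have order at most $\sum_i|\alpha_i|\le\binom H2$, since a quotient $\cD^\alpha g/g$ has poles of order at most $|\alpha|$.

Evaluate \eqref{local} at $f$, exponentiate and multiply by $|W|$. Outside a proper analytic subset of $\C^m$ we obtain, with a constant $C$,
\begin{equation}\label{pointwise}
\|\tilde f\|^{d(\kappa q-wH)}\,\frac{|W|}{|Q(\tilde f)|^{\kappa}}\le C\max_\cB|\Lambda_\cB| .
\end{equation}
Take logarithms and integrate over $S(r)$. By Jensen's formula and the bound $wH\le\kappa\tau$,
\begin{equation}\label{integrated}
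\bigl\|\ d\kappa(q-\tau)T_f(r)\le\kappa N(r,f^*Q)-N(r,\nu_W)+o(T_f(r)).
\end{equation}

Now let $Z$ be an irreducible component of the zero set of $Q(\tilde f)$. Near a general point of $Z$, the vector $\tilde f$ does not vanish, $Z$ is the zero set of a local coordinate $\zeta$, and each of $W$, $Q(\tilde f)$ and the $\Lambda_\cB$ is an integer power of $\zeta$ times a unit. Letting $\zeta\to0$ in \eqref{pointwise} and using \eqref{numbers}, we find
$$\kappa\ord_ZQ(\tilde f)-\ord_ZW\le\binom H2\le\kappa M_1 .$$
As $W$ is entire, we also have $\nu_W\ge0$. Therefore
$$\kappa f^*Q-\nu_W\le\kappa\min\{f^*Q,M_1\}$$
as divisors with real coefficients. Insert this in \eqref{integrated} and divide by $d\kappa$.
\end{proof}

\section{Generalization of the subspace theorem}

For a place $v$ of the number field $k$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$, and put $\|\cdot\|_v=|\cdot|_v^{[k_v:\mathbb Q_v]/[k:\mathbb Q]}$. For each $v\in S$ fix an extension of $\|\cdot\|_v$ to $\bar k$. The norm of a vector, or of a form, is the largest norm of its coordinates, or of its coefficients. For $x\in\P^N(k)$ put
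$$h(x)=\sum_v\log\|x\|_v,\qquad \lambda_{G,v}(x)=\log\frac{\|x\|_v^{\deg G}\|G\|_v}{\|G(x)\|_v}.$$
The functions $\lambda_{G,v}$ satisfy (W1)--(W3) up to additive constants, by the same proofs. We use the subspace theorem for linear forms.

\begin{theorem}[{Schmidt, Schlickewei; see \cite[\S7.2]{BG}}]\label{subspace}
For each $v\in S$ let $L_{v,1},\ldots,L_{v,H}$ be independent linear forms in $H$ variables over $\bar k$, and let $\eta>0$. Then
$$\sum_{v\in S}\sum_{j=1}^H\lambda_{L_{v,j},v}(y)\le(H+\eta)h(y)$$
for all $y\in\P^{H-1}(k)$ outside finitely many hyperplanes.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{arith}}]
As before, let all $Q_i$ have degree $d$. Since $\epsilon$ is arbitrary and $V(k)$ has only finitely many points of bounded height, it is enough to prove that
\begin{equation}\label{goal}
\frac1d\sum_{v\in S}\lambda_{Q,v}(x)\le(\tau+\epsilon)h(x)+O(1)
\end{equation}
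outside a proper closed subset. A general form of degree $d$ lowers the dimension of every nonempty set $V\cap\bigcap_{i\in\Gamma}Q_i^*$. As $\Delta\ge1$, adding such a form to the family leaves $\Delta$ unchanged. By (W1) we may thus assume $q>\tau$.

Embed $\bar k$ in $\C$. All choices in Section 3 can be made over $\bar k$. Indeed, the coefficients of the combinations $P_j$ and the point $y^0$ need only avoid proper algebraic subsets. The fibre over $y^0$ then consists of algebraic points, so the $L_{il}$ can be taken over $\bar k$, and \eqref{monomials} can be completed to a basis by monomials. The derivation of \eqref{local} used the absolute value only through (W1)--(W3), so \eqref{local} holds at each $v\in S$.

Let $s_1,\ldots,s_H$ be a basis of $E_w$ consisting of monomials. Then $F=(s_1:\cdots:s_H)$ is a morphism on $V$, defined over $k$, whose image lies in no hyperplane. We have $h(F(x))\le dw\,h(x)$, and (W3) gives $\|x\|_v^{dw}=O(\max_j\|s_j(x)\|_v)$ for $v\in S$. Each basis $\cB$ consists of $H$ independent linear forms in $s_1,\ldots,s_H$. Apply Theorem \ref{subspace} to $F(x)$ for each of the finitely many ways of assigning a basis $\cB$ to every $v\in S$. By \eqref{local},
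$$\kappa\sum_{v\in S}\lambda_{Q,v}(x)\le(H+\eta)\,dw\,h(x)+O(1)$$
outside a proper closed subset of $V$. With $\eta=\epsilon\kappa/w$ and $wH\le\kappa\tau$, this gives \eqref{goal}.
\end{proof}

Theorem \ref{arith} also holds if $V$ is irreducible over $k$ but not over $\bar k$. In that case $V(k)$ lies in the intersection of the conjugate components, which is a proper closed subset.

\end{document}
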